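\documentclass[10pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\df}{def}

\title{Morse inequalities for two-parameter persistence are undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Morse inequality for a multi-filtration bounds the number of critical cells from below by a linear combination of the Betti numbers of the filtration pieces. With one parameter, the barcode determines all such inequalities. We prove that with two parameters no algorithm decides whether such an inequality is true. This holds on one fixed finite grid, for inequalities involving only Euler characteristics and numbers of connected components. It holds equally for graphs, for simplicial complexes, and for triangulations of the $3$-sphere. Hence there is no effective complete system of Morse inequalities, and the true ones do not form a semialgebraic set. Linear inequalities among the Betti tables of zero-dimensional two-parameter persistent homology are undecidable as well.
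\end{abstract}

\section{Introduction}

Multi-parameter persistence \cite{CZ} studies a complex $X$ through the homology of subcomplexes $X^u$ indexed by $u\in\N^n$. Two kinds of numbers describe such a filtration. The first kind counts critical cells. Its homological version is given by the \emph{homological Morse numbers} and their total,
\[
\mu_q(u)=\dim H_q\Big(X^u,\bigcup\nolimits_j X^{u-e_j}\Big),\qquad |\mu|=\sum_{q,u}\mu_q(u).
\]
The second kind measures the homology that these cells produce. It includes the Betti numbers $\beta_q(u)=\dim H_q(X^u)$ and the Betti tables $\xi^q_p(u)$ of the persistent homology modules. For $n=1$, each critical cell accounts for one birth or one death. For $n\ge2$ this correspondence breaks down, as Knudson observed \cite{Kn}, and one looks for inequalities to replace it.

Landi and Scaramuccia \cite{LS} found such inequalities for $n=2$. Guidolin and Landi \cite{GL} obtained strong and weak Morse inequalities for all $n$, together with sharp lower and upper bounds for $\mu_q(u)$ in terms of the Betti tables at $u$. These bounds have since been used to study the fiber of multi-parameter persistent homology \cite{HTT}. They compare the two kinds of numbers at a single grade. A critical cell, however, also affects the Betti tables at distant grades \cite{GL2}, so a full theory must compare different grades. The most basic question of this kind asks for which weights $w_q(u)$ on a finite grid $G$ the inequality
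\begin{equation}\label{eq:morse}
|\mu|\ \ge\ \sum_{q}\sum_{u\in G} w_q(u)\,\beta_q(u)
\end{equation}
holds for every filtration. Since $\beta_q(u)=\sum_{v\preceq u}\sum_p(-1)^p\xi^q_p(v)$, this is again a lower bound for homological Morse numbers in terms of Betti tables. For $n=1$ the answer is elementary (Section~\ref{subsec:ineq}).

We show that for $n=2$ there is no effective answer, even when the right-hand side involves only $\beta_0(u)$ and the Euler characteristics $\chi(u)=\chi(X^u)$. This is Theorem~\ref{thm:main}:

\medskip\noindent{\bf Theorem.} Let $K$ be a recursively enumerable set of positive integers. There are a finite grid $G\subset\N^2$, rational numbers $a_u$, and polynomials $b_u\in\Q[t]$ of degree at most two, such that
\[
|\mu|\ \ge\ \sum_{u\in G}\big(a_u\,\chi(u)+b_u(1/s)\,\beta_0(u)\big)
\]
holds for every bifiltered finite CW complex if the positive integer $s$ is not in $K$, and fails for some bifiltered graph if $s\in K$.

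\medskip
Taking for $K$ a non-recursive set gives Corollaries~\ref{coro:undec}, \ref{coro:manifold} and \ref{coro:betti}:

\medskip\noindent{\bf Corollary.} On a suitable fixed grid in $\N^2$, the true Morse inequalities are not recursively enumerable, and their weights do not form a semialgebraic set. The problem remains undecidable for triangulations of any fixed compact polyhedron of dimension at least three. It is also undecidable whether a linear inequality holds for the Betti tables of $H_0$ of all bifiltrations.

\medskip
So no finite or recursively enumerable family of Morse inequalities yields all the others by non-negative linear combinations. The number of parameters, the dimension of the graphs and the homology degree are all the smallest possible.

The last assertion contrasts with the algebraic theory. The cone of Betti tables of standard graded Cohen--Macaulay modules is known explicitly \cite{ES}. Boij and Fl{\o}ystad \cite{BF} described the cone for bigraded artinian modules in two variables whose resolutions are pure in total degree. Earlier negative results in persistence concern the classification of modules \cite{CZ}, including those arising as $H_0$ \cite{BBOS,BBP}, or the NP-hardness of comparing them \cite{BBK}. They do not exclude a finite list of laws for numerical invariants. The closest precedents lie in other fields. Hatami and Norine \cite{HN} proved that linear inequalities between graph homomorphism densities are undecidable. K\"uhne and Yashfe \cite{KY} proved that approximate representability of matroids by subspace arrangements is undecidable.

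Our proof rests on the fact that $H_0$ has a basis of connected components. A Koszul complex of $H_0$ therefore splits over the components of any later piece of the filtration. If it is exact, then a linear equation holds \emph{in each component separately}, although exactness can be tested from totals. With two parameters, the components at one grade can merge in two independent ways. These two ways form a bipartite network with linear equations at every node, and such networks can encode computations. To obtain an inequality valid for all filtrations, we bound the number of errors in the computation linearly by the number of superfluous critical cells.

We borrow three familiar devices: counter machines \cite{Mi}, the identification of two vector spaces through a third one in general position, as in von Staudt constructions (see \cite{KY}), and the replacement of hypotheses by penalty terms, as in \cite{DFZ}. Because the proof uses connected components, it applies to simplicial, cubical and CW complexes. We make no claim about the abstract cell complexes, with arbitrary incidence numbers, that are also allowed in \cite{GL}.

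\bigskip
\noindent{\em Organization of the article.}
Section~\ref{sec:prelim} collects background. Section~\ref{sec:local} constructs Morse inequalities whose slack controls prescribed local conditions. Section~\ref{sec:linear} expresses linear equations by such conditions, and Section~\ref{sec:networks} assembles them into networks. Section~\ref{sec:main} proves the main theorem and its corollaries.

\section{Preliminaries}\label{sec:prelim}

\subsection{Multi-filtrations and homological Morse numbers}\label{subsec:filt}

A \emph{complex} is a finite CW complex, and a \emph{graph} is a complex of dimension at most one. Homology has coefficients in an arbitrary field $\F$. We write $\preceq$ for the coordinate-wise order on $\Z^n$ and $e_j$ for the standard basis vectors. Intervals and rectangles consist of integer points.

An \emph{$n$-filtration} of $X$ assigns a \emph{grade} in $\N^n$ to each cell, in such a way that the cells of grade $\preceq u$ form a subcomplex $X^u$ for every $u\in\Z^n$. A discrete gradient consistent with the filtration has at least $\mu_q(u)$ critical $q$-cells of grade $u$ \cite{LS}. Thus lower bounds for $|\mu|$ are lower bounds for the number of critical cells.

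Unless stated otherwise $n=2$. We put $\one=(1,1)$ and, for a function $h$ of the grade,
\[
\Delta h(u)=h(u)-h(u-e_1)-h(u-e_2)+h(u-\one).
\]
Counting the cells of grade $u$ with signs gives
\begin{equation}\label{eq:euler}
\Delta\chi(u)=\sum_q(-1)^q\mu_q(u).
\end{equation}
The cellular chains form a complex of free bigraded $\F[x_1,x_2]$-modules. After splitting off contractible summands, it has exactly $\mu_q(u)$ generators of degree $q$ and grade $u$ (see e.g.\ \cite{FK}). In particular, the module $H_0$ has a presentation with $\mu_0(u)$ generators and $\mu_1(u)$ relations of grade $u$.

\subsection{Morse inequalities across grades}\label{subsec:ineq}

For $n=1$, the total $|\mu|$ is the number of finite endpoints of bars in the barcode. Hence \eqref{eq:morse} holds if each $w_q$ has sum at most $2$ on every bounded interval of $\N$ and at most $1$ on every unbounded one. These conditions are also necessary, since any number of copies of one bar can be realized with at most one additional bar. So the one-parameter problem is decidable.

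For $n=2$ we call a rational linear combination of finitely many of the numbers $\chi(u)$ and $\beta_0(u)$ a \emph{form}. A \emph{penalty} is an expression
\[
\eps=\lambda|\mu|-\ell,\qquad \lambda\in\Q_{>0},\quad \ell\text{ a form},
\]
that is non-negative on all bifiltrations, over all fields. In other words, a penalty is the slack of a true Morse inequality.

We build penalties in steps. Suppose that $\eps$ is a penalty, $\ell'$ is a form and $C$ is a positive integer. Suppose that some quantity $\phi\ge0$ satisfies $\phi\le\ell'+C\eps$ on all bifiltrations. Then
\[
\eps'=\ell'+(C+1)\eps\ \ge\ \eps+\phi
\]
is again a penalty. We say that we \emph{absorb} $\ell'$, and we rename $\eps'$ as $\eps$. After this step $\phi=O(\eps)$, and all earlier $O(\eps)$ estimates remain valid. On a family of filtrations where $\eps$ and $\ell'$ were bounded, the new penalty is bounded too.

Constants in $O(\cdot)$ depend only on the fixed finite data of the construction. They never depend on the filtration, on the field, or on the integer $s$ of the main theorem.

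\subsection{Diagrams of sets and their Koszul complexes}

A \emph{diagram} $M$ on a subposet of $\Z^2$ is a functor to finite sets. The main example is $M^u=\pi_0(X^u)$. Diagrams on $\N^2$ are extended by the empty set. We write $\F M$ for the linearization. The \emph{unit square at $u$} is the rectangle with corners $u-\one$ and $u$. Its Koszul complex is
\[
0\to \F M^{u-\one}\to \F M^{u-e_1}\oplus \F M^{u-e_2}\to \F M^u\to0 .
\]
The dimensions of its homology are the Betti tables $\xi_2^M(u),\xi_1^M(u),\xi_0^M(u)$, and the square is \emph{exact} if all three vanish. We have
\begin{equation}\label{eq:koszul}
\xi_0^M-\xi_1^M+\xi_2^M=\Delta|M| .
\end{equation}

\begin{lem}\label{lem:pres}
If $\F M$ has a presentation with $g(u)$ generators and $r(u)$ relations of grade $u$, then $\xi_0^M\le g$ and $\xi_2^M\le\Delta|M|-g+r$.
\end{lem}

\begin{proof}
Let $F$ be the free module on the generators and $Z=\ker(F\to\F M)$. The exact sequence
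\[
0\to\Tor_1(\F M,\F)\to Z\otimes\F\to F\otimes\F\to\Tor_0(\F M,\F)\to0
\]
gives $\xi_0^M\le g$ and $\xi_1^M-\xi_0^M\le r-g$. Now apply \eqref{eq:koszul}.
\end{proof}

Call a bifiltered graph \emph{minimal} if, for every $u$, the vertices of grade $u$ are isolated in $X^u$ and the edges of grade $u$ are bridges of $X^u$. The next lemma is standard; compare \cite{MS}.

\begin{lem}\label{lem:minimal}
In a minimal graph with $M^u=\pi_0(X^u)$, there are $\mu_0(u)=\xi_0^M(u)$ vertices and $\mu_1(u)=\xi_1^M(u)$ edges of grade $u$. Every diagram on $\N^2$ with finitely supported Betti tables is isomorphic to $\pi_0$ of a minimal graph.
\end{lem}

\begin{proof}
Let $P^u$ be the pushout of $M^{u-e_1}\leftarrow M^{u-\one}\to M^{u-e_2}$. Then $\xi_0^M(u)$ and $\xi_1^M(u)$ are the dimensions of the cokernel and kernel of $\F P^u\to\F M^u$. For a graph, $P^u=\pi_0(X^{u-e_1}\cup X^{u-e_2})$. In a minimal graph no edge of grade $u$ meets a vertex of grade $u$, and the first claim follows.

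For the second claim, build the graph by induction on $u_1+u_2$. At grade $u$, add one vertex for each element of $M^u$ outside the image of $P^u$. Then join the components in each fiber of $P^u\to M^u$ by a tree of new edges.
\end{proof}

The \emph{defect} of a map $f\colon S\to T$ of finite sets is
\[
\df(f)=\sum_{t\in T}\big|\,|f^{-1}(t)|-1\big|=\dim\ker\F f+\dim\coker\F f .
\]
For $y\in M^w$ and $u\preceq w$, let $h_y(u)$ be the number of elements of $M^u$ that map to $y$.

\begin{lem}\label{lem:defect}
\begin{enumerate}[label=(\alph*)]
\item Each of $\df(f)$, $\df(g)$, $\df(gf)$ is at most the sum of the other two.
\item In a diagram, the defects of two opposite sides of a rectangle differ by at most the sum of $\xi_0^M+\xi_1^M+\xi_2^M$ over its unit squares.
\item For $u\preceq v\preceq w$ we have
\[
\sum_{y\in M^w}|h_y(u)-h_y(v)|\le\df(M^u\to M^v),\qquad \sum_{y\in M^w}|\Delta h_y(u)|\le\sum_p\xi_p^M(u).
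\]
\end{enumerate}
\end{lem}

\begin{proof}
The mapping cones of two chain maps and of their composite are related by a long exact sequence. This gives (a). It also shows that the total homology dimension of a commutative square is subadditive under pasting. The total complex of a square is the cone of a map between two opposite sides, so (b) follows. For (c), note that below $w$ the diagram is the disjoint union of its fibers over the elements of $M^w$.
\end{proof}

\section{Morse inequalities that control local conditions}\label{sec:local}

A \emph{pattern} on a rectangle $Q\subset\Z^2$ is a list of conditions on a diagram $M$ on $Q$. Each condition requires that a given unit edge $M^u\to M^{u+e_i}$ be injective, or that it be surjective, or that a given unit square be exact. Let $\delta(M)$ be the total dimension of the kernels, cokernels and Koszul homology that the pattern requires to vanish.

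\begin{prop}\label{prop:local}
For every pattern on $Q=[0,N]^2$ there is a penalty $\eps$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For every bifiltration, the diagram $M^u=\pi_0(X^{4u+\one})$ on $Q$ has $\delta(M)=O(\eps)$.
\item Every diagram on $Q$ with $\delta(M)=0$ arises in this way from a connected minimal graph with grades in $[0,4N+5]^2$ and with $\eps=O(1)$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $R=[0,2N+2]^2$. We first construct the graphs of (ii), which we call \emph{models}.

Let $\delta(M)=0$. Extend $M$ by a one-point set on $\N^2\setminus Q$, and define
\[
W^v=\im\big(M^{\lfloor v/2\rfloor}\to M^{\lceil v/2\rceil}\big),\qquad v\in\N^2,
\]
with coordinate-wise rounding. This is a diagram with $W^{2u}=M^u$, and
\begin{equation}\label{eq:alternate}
\text{if $v_i$ is odd, then $W^{v-e_i}\to W^v$ is surjective and $W^v\to W^{v+e_i}$ is injective.}
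\end{equation}
The set $W^v$ is a point when $\max_i v_i\ge2N+2$, so the Betti tables of $W$ vanish outside $R$. Take a minimal graph for $W$. Move each vertex of grade $v$ to grade $2v$, and each edge of grade $v$ to grade $2v+\one$. The result is the model. It is connected and minimal, and $\pi_0(X^{2v+\one})=W^v$.

Now let $X$ be any bifiltration. Put $W^v=\pi_0(X^{2v+\one})$, so that again $M^u=W^{2u}$. Each $|W^v|$ is a form, and so are
\[
g(v)=\Delta\chi(2v),\qquad r(v)=-\Delta\chi(2v+\one),\qquad f(v)=\Delta|W|(v)-g(v)+r(v).
\]
On models, $g=\xi_0^W$, $r=\xi_1^W$ and $f=\xi_2^W$.

\smallskip\noindent\emph{Step 1: bounding Betti tables by forms.} Start with
\[
\eps=|\mu|-\sum_{v\in R}\big(g(v)+r(v)\big).
\]
By \eqref{eq:euler}, this is at least the sum of all $\mu_q(u)$ other than those with $q$ even and $u\in2R$, or $q$ odd and $u\in2R+\one$. So $\eps$ is a penalty, and it vanishes on models. Next consider the form
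\[
\ell'=\sum_{v\in R}g(v)-\sum_{k=0}^{2N+2}\big(\beta_0(2k,2k)-\beta_0(2k-1,2k-1)\big).
\]
The second sum is at most $\sum_u\mu_0(u)$, the number of generators of $H_0$, with equality on models. Therefore $\ell'$ vanishes on models, and in general
\[
\sum_{v\in R}\ \sum_{q\ge2\text{ even}}\mu_q(2v)\le\ell'+2\eps .
\]
Absorb $\ell'$.

Restrict the presentation of $H_0$ from Section~\ref{subsec:filt} to the grades $2v+\one$. This gives a presentation of $\F W$ in which a generator or relation of grade $u$ receives grade $\lfloor u/2\rfloor$. At $v\in R$ it has $g(v)+O(\eps)$ generators and at most $r(v)+O(\eps)$ relations. By Lemma~\ref{lem:pres},
\begin{equation}\label{eq:upper}
\xi_0^W(v)\le g(v)+O(\eps),\qquad \xi_2^W(v)\le f(v)+O(\eps)\qquad(v\in R).
\end{equation}

\noindent\emph{Step 2: recovering \eqref{eq:alternate}.} For $v\in R$, absorb $g(v)$ if $v$ has an odd coordinate, $f(v)$ if $v$ has an even coordinate, and $|W^v|$ if $\max_iv_i=2N+2$. The first two are allowed by \eqref{eq:upper}, and they vanish on models by \eqref{eq:alternate}. The third equals $1$ on models. The corresponding numbers $\xi_0^W(v)$, $\xi_2^W(v)$ and $|W^v|$ are now $O(\eps)$.

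Let $v\in R$ with $v_1$ odd. Write $c(v)=\dim\coker(\F W^{v-e_1}\to\F W^v)$ and $k(v)=\dim\ker(\F W^v\to\F W^{v+e_1})$. The definition of Koszul homology gives
\[
c(v)\le\xi_0^W(v)+c(v-e_2),\qquad k(v)\le\xi_2^W(v+\one)+k(v+e_2).
\]
Iterate the first inequality down to $v_2=-1$, where $c=0$. Iterate the second up to $v_2=2N+2$, where $k\le|W^v|$. We get $c(v)+k(v)=O(\eps)$. The same holds with the coordinates exchanged. So \eqref{eq:alternate} holds on $R$ up to cokernels and kernels of dimension $O(\eps)$.

\smallskip\noindent\emph{Step 3: imposing the pattern.} By Step 2, on the edges and squares of $Q$,
\begin{gather*}
|\im(M^u\to M^{u+e_i})|=|W^{2u+e_i}|+O(\eps),\\
\xi_0^M(u)=\xi_0^W(2u)+O(\eps),\qquad \xi_2^M(u)=\xi_2^W(2u-\one)+O(\eps).
\end{gather*}
The first line expresses the kernel and cokernel dimensions of every edge by forms, up to $O(\eps)$. The second line, with \eqref{eq:koszul} and \eqref{eq:upper}, gives
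\[
\sum_p\xi_p^M(u)\le2g(2u)+2f(2u-\one)-\Delta|M|(u)+O(\eps).
\]
On models all these relations are equalities without error terms. Summing over the conditions of the pattern, we obtain a form $\ell''$ that vanishes on models and satisfies $\delta(M)\le\ell''+O(\eps)$. Absorbing $\ell''$ completes the proof.
\end{proof}

\section{Linear equations as local conditions}\label{sec:linear}

In this section diagrams take values in finite pointed sets, and $*$ is the one-point set. The \emph{size} of a pointed set is the number of its elements other than the base point.

\begin{prop}\label{prop:linear}
Let $\mathcal L$ be a finite system of homogeneous linear equations over $\Z$ in variables $k_1,\dots,k_m$. There are a rectangle $D$, a set of \emph{blank} points of $D$, and sets of \emph{marked} unit edges and squares, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item The boundary of $D$ is blank, except for \emph{inputs} $p_1\prec\dots\prec p_m$ on the left side. The inputs are not corners, and no two are adjacent. Every edge joining two blank points is marked.
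\item Suppose that $h\colon D\to\Z$ vanishes at blank points, is constant along marked edges, and has $\Delta h=0$ on marked squares. Then $(h(p_1),\dots,h(p_m))$ solves $\mathcal L$.
\item For every solution $k\in\N^m$ there is a pointed diagram on $D$ that equals $*$ at blank points, has size $k_i$ at $p_i$, is bijective on marked edges, and is exact on marked squares.
\end{enumerate}
\end{prop}

\begin{proof}
By introducing variables for partial sums, we may assume that every equation reads $x=y+z$, where each of $x,y,z$ is a variable or the symbol $0$. Non-negative solutions extend to non-negative values of the new variables.

\smallskip\noindent\emph{Tiles.} Given a pointed set $E$, pointed subsets $L,L'$ and a quotient $\overline E$, consider the diagram
\begin{equation}\label{eq:tile}
\begin{array}{c|cccc}
3& * & E/L & * & *\\
2& L & E & \overline E & *\\
1& L & E & E & E/L'\\
0& * & L' & L' & *\\ \hline
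 & 0 & 1 & 2 & 3
\end{array}
\end{equation}
Its maps go up and to the right. They are identities, inclusions, projections, or maps from or to $*$, and all squares commute.

A \emph{tile} is a copy of $[0,3]^2$ whose blank points are those displaying $*$ in \eqref{eq:tile}. Its west, south, north and east \emph{ports} are $(0,2)$, $(2,0)$, $(1,3)$ and $(3,1)$. In every tile we mark the four edges joining equal letters, and the squares at $(1,3)$ and $(3,1)$. A function $h$ as in (ii) then has port values satisfying
\[
h_{\rm W}+h_{\rm N}=h(1,1)=h_{\rm S}+h_{\rm E}.
\]
There are three kinds of tiles.
\begin{itemize}
\item In a \emph{sum}, the west port is blank. This forces $h_{\rm N}=h_{\rm S}+h_{\rm E}$. Any such non-negative values are realized by taking $L=\overline E=*$.
\item In a \emph{crossing}, the square at $(1,1)$ is also marked. This forces $h(1,1)=h_{\rm W}+h_{\rm S}$, hence $h_{\rm N}=h_{\rm S}$ and $h_{\rm E}=h_{\rm W}$. It is realized by $E=L\vee L'$ and $\overline E=*$.
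\item A \emph{copy} is a crossing in which the squares at $(2,3)$ and $(3,2)$ are also marked. This forces $h_{\rm N}=h(1,1)-h(2,2)=h_{\rm E}$, so all four port values agree. It is realized by $E=L\vee L$, with the two summands as subsets and the fold map onto $\overline E=L$. The two new squares are exact: on reduced linearizations they are the isomorphisms $(l,l')\mapsto(l',l+l')$ and $(l,l')\mapsto(l+l',l)$.
\end{itemize}

\noindent\emph{Wiring.} We use a rectangular array of tiles. From bottom to top, it has one row for each variable, one for each equation, and again one for each variable. The lowest rows belong to $k_1,\dots,k_m$, in this order. From left to right, it has one column for each equation and then one for each variable.

The rows and the column of a variable are labelled by that variable. Where the row and the column of an equation $x=y+z$ meet, place a sum. Label that column $y$ below the sum and $x$ above it. Label that row $0$ to the left of the sum and $z$ to the right. Every other tile is a copy if its horizontal and vertical labels agree, and a crossing otherwise. Ports labelled $0$ are declared blank.

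Each horizontal line or half-line labelled by a variable meets the column of that variable in a copy. Each vertical half-line labelled by a variable meets one of its two rows in a copy. So, once facing ports are required to have equal values, all ports with the same label have the same value. The sums then impose the equations.

\smallskip\noindent\emph{Placement.} Translate the tile in column $i\ge0$ and row $j\ge0$ by $i(4,-1)+j(-1,4)$. Two tiles can then overlap only in the blank corners $(0,0)$ and $(3,3)$. Facing ports are joined by a unit edge, which we mark. There are no other edges between non-blank points of different tiles.

Let $D$ contain all tiles in its interior. In each of the $m$ lowest rows of the array, join the west port of the first tile to the left side of $D$ by a horizontal line of marked edges. These lines meet no other tile, and their left ends are the inputs. Declare all remaining points blank, and mark the edges between blank points. This gives (i) and (ii).

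For (iii), fill the tiles as above. Use arbitrary bijections between facing ports and identities along the input lines. A unit square that is not inside one tile has $*$ at its lowest or its highest corner, so it commutes.
\end{proof}

\section{Networks of connected components}\label{sec:networks}

Fix a finite set $T$ of \emph{types} and a finite set of variables $I=\bigsqcup_{t\in T}I_t$. Each $I_t$ is non-empty and linearly ordered, and its first element $\hat t$ is called its \emph{marker}. Fix also two finite systems $\mathcal L_A$ and $\mathcal L_B$ of homogeneous linear equations over $\Z$ in these variables.

A \emph{network} consists of maps of finite sets $A\leftarrow Y\to B$, a partition $Y=\bigsqcup_tY_t$, and integer \emph{weights} $k_i(y)$ for $y\in Y_t$ and $i\in I_t$. We put $k_i(y)=0$ for the other $i$. Elements of $Y$ are \emph{links}, and elements of $A\sqcup B$ are \emph{nodes}. The \emph{load} of a node is the sum of the weight vectors of the links that map to it.

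A link is \emph{proper} if its weights are non-negative and its marker has weight $1$. A node is \emph{balanced} if it has at least one link and its load solves $\mathcal L_A$ or $\mathcal L_B$, according to its side. The \emph{error} of the network is
\[
\#\{\text{improper links}\}+\#\{\text{unbalanced nodes}\}+\sum_{i,y}\max\{-k_i(y),0\}.
\]

\begin{prop}\label{prop:network}
There are a penalty $\eps$ and a rule assigning a network to each bifiltration, such that:
\begin{enumerate}[label=(\roman*)]
\item the numbers $|A|$, $|B|$, $|Y_t|$ and $\sum_yk_i(y)$ are forms involving only $\beta_0$;
\item the error of the network is $O(\eps)$;
\item every network of error zero is, up to isomorphism, assigned to a connected minimal graph with $\eps=O(1)$ and with grades in a fixed finite grid.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Layout.} Order the types. Apply Proposition~\ref{prop:linear} to $\mathcal L_A$, listing the sets $I_t$ one after another, and call the rectangle $D_A$. Do the same for $\mathcal L_B$ with the order of the types reversed, keeping the order within each $I_t$. Transpose this second rectangle and call it $D_B$. Place the two rectangles next to a rectangle $C=[0,c_1]\times[0,c_2]$:
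\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{|c|c}
\cline{1-1} D_B & \\ \hline C & \multicolumn{1}{c|}{D_A}\\ \hline
\end{array}
\]
Here $D_A$ has rows $0,\dots,c_2$ and starts in column $c_1+1$, while $D_B$ has columns $0,\dots,c_1$ and starts in row $c_2+1$. Let $Q=[0,N]^2$ contain all three, and put $c=(c_1,c_2)$.

For $i\in I$, let $z_i\in C$ lie in the row of the input of $i$ in $D_A$ and in the column of its input in $D_B$. If $i<j$ in $I_t$, then $z_i+\one\preceq z_j-\one$. Put $w_t=z_i+\one$ for the last $i\in I_t$. The rectangle from $z_{\hat t}$ to $w_t$ is the \emph{block} of $t$. Different blocks share no row or column, and their points are incomparable. Let $w_t'$ be the point in the column of $w_t$ and one row above $z_{\hat t}$.

We impose the following pattern.
\begin{enumerate}[label=(P\arabic*)]
\item In $D_A$ and $D_B$, marked edges are bijective and marked squares are exact.
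\item The unit squares of $C$ are exact, except possibly those at the points $z_i$ and $z_i+\one$.
\item The unit squares joining $C$ to $D_A$ are exact, except possibly those whose bottom edge is in the row of a marker. The transposed condition holds for $D_B$.
\item The two edges leaving each $z_i-\one$ are bijective, and the two edges entering $z_i$ are injective. The edges of each path $z_{\hat t}\to z_{\hat t}+e_2\to\dots\to w_t'$ are bijective.
\item The two edges leaving $c$ are surjective.
\end{enumerate}
Let $\eps$ and $M$ be given by Proposition~\ref{prop:local}. Define $A$ and $B$ as the values of $M$ at the highest corners of $D_A$ and $D_B$. Put
\[
Y_t=M^{w_t},\qquad k_i(y)=h_y(z_i)-h_y(z_i-\one)\quad(y\in Y_t,\ i\in I_t).
\]
The maps $Y_t\to A$ and $Y_t\to B$ are those of $M$. Property (i) is clear.

\smallskip\noindent\emph{Realizing a network of error zero.} For each link $y$ and each variable $i$, take $k_i(y)$ vertices of grade $z_i$, which we call \emph{$i$-vertices}. Identify $y$ with its unique marker vertex. If $i$ is not a marker, join each $i$-vertex of $y$ to $y$ by an edge of grade $z_i+\one$. On $C$, let $M$ be $\pi_0$ of this forest. Its chain complex is a free resolution of $\F M$ with generators only at the points $z_i$ and $z_i+\one$, so (P2) holds. Condition (P4) is immediate.

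For $a\in A$, let $P_a$ be the pointed diagram on $D_A$ given by Proposition~\ref{prop:linear}(iii) for the load of $a$. Call its base point $a$. At the input of $i$, identify its other elements with the $i$-vertices of the links at $a$. On $D_A$ put $M=\bigsqcup_aP_a$.

It remains to define the maps from column $c_1$ to column $c_1+1$. In the row of $z_i$, send each $i$-vertex to itself. Every other element in column $c_1$ is a link, and we send it to its node in $A$. The resulting squares commute, because both composites send every element to the base point of its node. In each square covered by (P3), one of three things happens:
\begin{itemize}
\item both vertical maps are bijections;
\item both are injections that add the same $i$-vertices;
\item both are surjections that merge the same $i$-vertices, into their links on the left and into their nodes on the right.
\end{itemize}
In each case the horizontal maps induce isomorphisms of the vertical kernels and cokernels, so the square is exact.

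Treat $D_B$ in the same way, and put a one-point set on the rest of $Q$. Condition (P5) holds because every node has a link. So $M$ satisfies the pattern, and its network is the given one. Proposition~\ref{prop:local}(ii) provides the required graph. All forms absorbed below vanish on these graphs, so (iii) follows.

\smallskip\noindent\emph{Bounding the error.} Now take an arbitrary bifiltration, so that $\delta(M)=O(\eps)$. We argue for $A$; the argument for the nodes of $B$ is its transpose. Absorb $|M^u|$ for all $u\in C$ that lie above none of the $z_i$. These include the left and bottom sides of $C$ and the points $z_{\hat t}-\one$.

The bottom and right sides of $D_A$ consist of marked edges. Hence the map from its lowest corner to $A$ has defect $O(\eps)$. So all but $O(\eps)$ nodes $a$ satisfy $h_a\ge1$ throughout $D_A$. For every blank $u\in D_A$ this gives
\[
\df(M^u\to A)=\sum_a|h_a(u)-1|\le|M^u|-|A|+O(\eps).
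\]
Absorb the forms $|M^u|-|A|$. Then
\begin{equation}\label{eq:blank}
\df(M^u\to A)=O(\eps)\qquad\text{for every blank }u\in D_A .
\end{equation}

We first treat the links. Consider the rectangle with left side $w_t'\to w_t$ and right side in column $c_1+1$. Its right side joins two blank points, so it has defect $O(\eps)$ by \eqref{eq:blank} and Lemma~\ref{lem:defect}(a). All its unit squares are covered by (P2) and (P3). By Lemma~\ref{lem:defect}(b) and (P4), the map $M^{z_{\hat t}}\to Y_t$ has defect $O(\eps)$. Since $|M^{z_{\hat t}-\one}|=O(\eps)$, the marker has weight $1$ on all but $O(\eps)$ links. Also, by (P4),
\[
\sum_y\max\{-k_i(y),0\}\le\dim\ker\big(\F M^{z_i-\one}\to\F M^{z_i}\big)=O(\eps).
\]
This bounds the first and third terms of the error.

We now treat the nodes. By Lemma~\ref{lem:defect}(c), \eqref{eq:blank} and (P5), all but $O(\eps)$ nodes $a\in A$ have the following properties on $C\cup D_A$:
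\begin{itemize}
\item $h_a$ is constant on the edges required to be bijective, and $\Delta h_a=0$ on the squares required to be exact;
\item $h_a=1$ at blank points, $h_a=0$ on the left and bottom sides of $C$, and $h_a(c)\ge1$.
\end{itemize}
Fix such a node $a$, and let $p_i$ be the input of $i$ in $D_A$. By Proposition~\ref{prop:linear}(ii), the numbers $h_a(p_i)-1$ solve $\mathcal L_A$. Following the row of squares from $p_i$ to $z_i$ and then using (P4), we get
\[
h_a(p_i)-1=h_a(p_i)-h_a(p_i-e_2)=h_a(z_i)-h_a(z_i-e_2)=h_a(z_i)-h_a(z_i-\one)=\sum_{y\mapsto a}k_i(y).
\]
So the load of $a$ solves $\mathcal L_A$. Finally, on $C$ the function $\Delta h_a$ is supported in the blocks. Summing it over $C$, and over the part of $C$ below each $w_t$, gives $\sum_th_a(w_t)=h_a(c)\ge1$. Thus $a$ has a link, and it is balanced. This proves (ii).
\end{proof}

\section{Undecidability of Morse inequalities}\label{sec:main}

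\begin{thm}\label{thm:main}
Let $K$ be a recursively enumerable set of positive integers. There are a grid $G=[0,N']^2$, rational numbers $a_u$, and polynomials $b_u\in\Q[t]$ of degree at most two, for $u\in G$, such that the forms
\[
\ell_s=\sum_{u\in G}\big(a_u\,\chi(u)+b_u(1/s)\,\beta_0(u)\big),\qquad s=1,2,\dots,
\]
have the following properties over every field.
\begin{enumerate}[label=(\roman*)]
\item If $s\notin K$, then $|\mu|\ge\ell_s$ for every bifiltered complex.
\item If $s\in K$, then $\ell_s-|\mu|$ is unbounded above on connected minimal graphs with grades in $G$.
\end{enumerate}
\end{thm}

In a minimal graph, $|\mu|$ is the number of cells. So the theorem is also a statement about the number of vertices and edges of a graph. Subdividing edges, and giving the new cells the grade of the old edge, changes neither side of the inequality. Hence there are also simplicial counterexamples. We derive the corollaries first and then prove the theorem.

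\subsection{Consequences}

Fix a recursively enumerable set $K$ that is not recursive, and take $G$ and $\ell_s$ from Theorem~\ref{thm:main}.

\begin{coro}\label{coro:undec}
Let $n\ge2$, and regard $G$ as a subset of $\N^2\times\{0\}\subseteq\N^n$. Let $\mathcal C$ be any class of complexes containing all simplicial graphs. Let $\mathcal W$ be the set of $(a,b)\in\R^G\times\R^G$ such that
\[
|\mu|\ge\sum_{u\in G}\big(a_u\chi(u)+b_u\beta_0(u)\big)
\]
for all $n$-filtrations of complexes in $\mathcal C$. Then the set of rational points of $\mathcal W$ is not recursively enumerable, and $\mathcal W$ is not semialgebraic.
\end{coro}

\begin{proof}
At grades in $\N^2\times\{0\}$, the homological Morse numbers of an $n$-filtration are those of its restriction to that plane. Also, every bifiltration is an $n$-filtration with grades in the plane. So $(a,b(1/s))\in\mathcal W$ if and only if $s\notin K$. The complement of $K$ is not recursively enumerable, which gives the first claim.

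If $\mathcal W$ were semialgebraic, then $\{t\in\R\mid(a,b(t))\in\mathcal W\}$ would be a finite union of points and intervals. Then $K$ would be finite or cofinite, hence recursive.
\end{proof}

Classical Morse theory fixes the space and varies the function. This does not restore decidability.

\begin{coro}\label{coro:manifold}
Let $P$ be a compact polyhedron of dimension at least three, and let $\omega$ be the highest corner of $G$. The inequality
\[
|\mu|\ge\ell_s-\chi(\omega)+\chi(P)
\]
holds for all bifiltered triangulations of $P$ if and only if $s\notin K$.
\end{coro}

\begin{proof}
Let $s\notin K$. The homological Morse numbers at grades in $G$ are those of the subcomplex $X^\omega$, so their sum is at least $\ell_s$. By \eqref{eq:euler}, the remaining ones have alternating sum $\chi(P)-\chi(\omega)$. The inequality follows.

Let $s\in K$, and take a graph $\Gamma$ from Theorem~\ref{thm:main}(ii). After subdivision, $\Gamma$ is a subcomplex of a triangulation of $P$. Give all other simplices the grade $\omega+\one$. This leaves $\ell_s$ unchanged. Since $\Gamma$ is connected, it increases $|\mu|$ by
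\[
\dim H_*(P,\Gamma)\le\dim H_*(P)+2-\chi(\Gamma).
\]
As $\chi(\Gamma)=\chi(\omega)$, the inequality fails once $\ell_s-|\mu|$ is large enough on $\Gamma$.
\end{proof}

\begin{coro}\label{coro:betti}
No algorithm decides whether a linear inequality with integer coefficients in the numbers $\xi^0_p(u)$, for $u\in G$ and $p=0,1,2$, holds for the Betti tables of $H_0$ of all bifiltered complexes.
\end{coro}

\begin{proof}
For a minimal graph with grades in $G$, Lemma~\ref{lem:minimal} and \eqref{eq:koszul} give
\[
|\mu|=\sum_{v\in G}(\xi_0^0+\xi_1^0)(v),\qquad \chi(u)=\sum_{v\preceq u}(\xi_0^0-\xi_1^0)(v),\qquad \beta_0(u)=\sum_{v\preceq u}(\xi_0^0-\xi_1^0+\xi_2^0)(v).
\]
Substitute these expressions in $|\mu|\ge\ell_s$ and clear denominators. By Lemma~\ref{lem:minimal}, every bifiltration has the same tables $\xi^0_p$ on $G$ as some minimal graph with grades in $G$. So the resulting inequality always holds if and only if $s\notin K$.
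\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

A \emph{counter machine} has finitely many states, a vector of registers $x\in\N^d$, and finitely many \emph{transitions}. A transition leads from one state to another. It either adds one to a register, or subtracts one from a positive register, or checks that a register is zero and changes nothing. We use the following classical theorem \cite{Mi}. For every recursively enumerable $K$ there is a counter machine with states $q_1$ and $q_{\rm h}$ such that $q_{\rm h}$ can be reached from state $q_1$ with registers $(s,0,\dots,0)$ if and only if $s\in K$.

Take such a machine. Add a new state $q_0$ and three transitions:
\begin{itemize}
\item \emph{reset}, from $q_{\rm h}$ to $q_0$, sets the registers to $(1,0,\dots,0)$;
\item \emph{count}, from $q_0$ to $q_0$, adds one to the first register;
\item \emph{launch}, from $q_0$ to $q_1$, leaves the registers unchanged.
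\end{itemize}
Every transition $\tau$ is described by affine equations $U_\tau x+V_\tau x'=\gamma_\tau$ between the old and new register vectors $x,x'\in\N^d$.

\paragraph{The network equations.}
For each transition $\tau$, introduce a \emph{negative} type $\tau^-$ and a \emph{positive} type $\tau^+$. The variables of a type $t$ are a marker $m_t$ and a vector $x_t$ of $d$ registers. Let $\mathcal L_A$ consist of the equations
\[
m_{\tau^-}=m_{\tau^+},\qquad U_\tau x_{\tau^-}+V_\tau x_{\tau^+}=m_{\tau^-}\gamma_\tau\qquad\text{for every transition }\tau .
\]
Let $\mathcal L_B$ consist of the equations
\[
\sum_{\tau\text{ ending at }q}(m_{\tau^+},x_{\tau^+})=\sum_{\tau\text{ starting at }q}(m_{\tau^-},x_{\tau^-})\qquad\text{for every state }q .
\]
A proper link of type $\tau^-$ or $\tau^+$ represents a configuration of the machine. Its state is the initial or the final state of $\tau$, respectively, and its registers are its weights.

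Apply Proposition~\ref{prop:network}. All but $O(\eps)$ nodes are balanced and have only proper links. Such a node has equally many positive and negative links, and at least one link, so its degree is at least two. Therefore
\[
\sum_{a\in A}|\deg a-2|\le|Y|-2|A|+O(\eps),
\]
and likewise for $B$. Absorb the forms $|Y|-2|A|$ and $|Y|-2|B|$. This is our final penalty $\eps$. It does not depend on $s$.

Call a node \emph{good} if it is balanced and has exactly two links, both proper. The estimates above show that only $O(\eps)$ nodes are not good, and that their degrees add up to $O(\eps)$. At a good node of $A$, the two links have types $\tau^-$ and $\tau^+$ for one $\tau$, and their configurations are related by $\tau$. At a good node of $B$, one link is positive, the other is negative, and their configurations agree.

Define the \emph{successor} of a negative link as the other link at its node in $A$, if that node is good. Define the successor of a positive link in the same way, using its node in $B$. This is an injective partial map of $Y$, undefined on only $O(\eps)$ links. Hence $Y$ splits into cycles and $O(\eps)$ paths. An improper link forms a path by itself. Along every other path or cycle, the configurations follow a run of the machine.

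\paragraph{The inequality.}
A \emph{counting link} is a link of type $\mathrm{reset}^+$ or $\mathrm{count}^+$. Write $\kappa(y)$ for its first register, and define
\[
\Lambda_s=\sum_{y\text{ counting}}\big(4\kappa(y)-4s-2\big)+(2s^2-1)\,|Y_{\mathrm{reset}^+}| .
\]
By Proposition~\ref{prop:network}(i), this is a form in $\beta_0$ whose coefficients are polynomials of degree at most two in $s$.

A \emph{phase} is a maximal sequence of counting links, each of which after the first is the second successor of the previous one. Along a phase, $\kappa$ increases by one at each step, so the phases are finite and partition the counting links. Call a phase \emph{complete} if it starts with a link of type $\mathrm{reset}^+$ and some iterated successor of its last link is again of that type.

A phase starting with a link of type $\mathrm{count}^+$ is the first phase on a path. Indeed, a second predecessor of that link would be a positive link in state $q_0$, hence a counting link, contradicting maximality. So all phases on cycles are complete, and on a path only the first and the last phase can be incomplete. There are thus $O(\eps)$ incomplete phases.

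A complete phase of length $r$ has $\kappa=1,2,\dots,r$. It is followed by a launch and then by a run from state $q_1$ with registers $(r,0,\dots,0)$ to state $q_{\rm h}$. Hence $r\in K$. Its contribution to $\Lambda_s$ is
\begin{equation}\label{eq:parabola}
\sum_{k=1}^r(4k-4s-2)+2s^2-1=2(r-s)^2-1 .
\end{equation}
An incomplete phase of proper links has distinct non-negative values of $\kappa$. It therefore contributes at least
\[
\sum_{k=0}^s(4k-4s-2)=-2(s+1)^2 .
\]
Improper links contribute at least $-O(s\eps)$ in total, since both their number and the sum of the negative parts of their weights are $O(\eps)$.

If $s\notin K$, then \eqref{eq:parabola} is positive for every complete phase. So there is a positive integer $C$, independent of $s$, such that
\begin{equation}\label{eq:final}
\eps+\frac{\Lambda_s}{Cs^2}\ge0\qquad\text{for all bifiltrations and all }s\notin K .
\end{equation}
Write $\eps=\lambda|\mu|-\ell$ and put
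\[
\ell_s=\frac1\lambda\Big(\ell-\frac{\Lambda_s}{Cs^2}\Big).
\]
This form has the shape stated in the theorem. Choose $G$ to contain all the grades occurring in it, as well as the grid of Proposition~\ref{prop:network}(iii). Then \eqref{eq:final} is assertion (i).

\paragraph{The counterexamples.}
Let $s\in K$. The machine has a closed run consisting of a reset, $s-1$ counts, a launch, and a computation leading to $q_{\rm h}$. For each step of this run, take a node in $A$ with one negative and one positive link, carrying the configurations before and after the step. Join cyclically consecutive steps by a node in $B$. This network has error zero and all its degrees equal two. By \eqref{eq:parabola}, it has $\Lambda_s=-1$.

Apply Proposition~\ref{prop:network}(iii) to the disjoint union of $\nu$ copies of this network. The last two absorbed forms vanish on it. We obtain a connected minimal graph with grades in $G$, with $\Lambda_s=-\nu$, and with $\eps=O(1)$ independently of $\nu$. On this graph
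\[
\ell_s-|\mu|=\frac1\lambda\Big(\frac{\nu}{Cs^2}-\eps\Big),
\]
which tends to infinity with $\nu$. This proves (ii). \qed

\end{document}
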